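\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\rest}{\restriction}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Chang's Conjecture at all singular cardinals up to $\aleph_{\omega_n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a supercompact cardinal and a natural number $n\geq 1$, we construct a model of GCH in which $(\mu^+,\mu)\chang(\aleph_1,\aleph_0)$ holds simultaneously for all singular $\mu\leq\aleph_{\omega_n}$. With measurable cardinals above the supercompact, we obtain it for every infinite $\mu\leq\aleph_{\omega_1}$.
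\end{abstract}
\maketitle

\section{Introduction}

The downward L\"owenheim--Skolem theorem lets us prescribe the cardinality of an elementary submodel. It does not let us prescribe, at the same time, a smaller cardinality for one of its predicates. The principles which do are the instances of Chang's Conjecture.

\begin{definition}
The relation $(\lambda,\mu)\chang(\lambda',\mu')$ holds if every structure of size $\lambda$ in a countable language, with a unary predicate $B$ of size $\mu$, has an elementary substructure $X$ with $|X|=\lambda'$ and $|X\cap B|=\mu'$. We abbreviate $(\mu^+,\mu)\chang(\aleph_1,\aleph_0)$ by $\CC(\mu)$.
\end{definition}

For regular $\mu$, one gets $\CC(\mu)$ by collapsing a measurable cardinal to $\mu^+$. The singular case is much harder. Levinski, Magidor and Shelah \cite{LMS} forced $\CC(\aleph_\omega)$ from an assumption stronger than a huge cardinal, and Hayut brought the assumption below a supercompact:

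\begin{theorem*}[Hayut \cite{Hayut}]
If $\kappa$ is $(+\omega+1)$-subcompact and $\kappa^{+\omega}$ is a strong limit, then $\CC(\aleph_\omega)$ holds in some generic extension.
\end{theorem*}

It is natural to ask for $\CC(\mu)$ at many cardinals in one model. Eskew and Hayut obtained it for all $\mu\leq\aleph_\omega$ in \cite{EH1}. In \cite[Section 5]{EH2} they obtained it for all $\mu<\aleph_\alpha$, where $\alpha$ is a countable ordinal fixed in advance. They asked whether it can hold for all infinite $\mu$ \cite[Question 2]{EH2}. We prove the following.

\begin{theorem}\label{thm:main}
Assume GCH. Let $\kappa$ be supercompact and let $1\leq n<\omega$. There is a generic extension which satisfies GCH and in which
\[(\mu^+,\mu)\chang(\aleph_1,\aleph_0)\]
for every singular cardinal $\mu\leq\aleph_{\omega_n}$. If there are $\kappa^+$ many measurable cardinals above $\kappa$, then we can have this for every cardinal $\mu$ with $\aleph_n\leq\mu\leq\aleph_{\omega_n}$.
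\end{theorem}

The standard forcing of GCH preserves supercompact and measurable cardinals, and $\CC(\aleph_0)$ is trivial. So the case $n=1$ gives:

\begin{corollary}
Relative to a supercompact cardinal $\kappa$ with $\kappa^+$ many measurable cardinals above it, it is consistent that $\CC(\mu)$ holds for every infinite $\mu\leq\aleph_{\omega_1}$.
\end{corollary}

Theorem \ref{thm:main} does not settle the global question of Eskew and Hayut, and it does not lower the large cardinal assumption for the single instance $\CC(\aleph_\omega)$. It does pass a real barrier. By Corollary \ref{cor:barrier}, a construction over a model of GCH which ends with a collapse $\Col(\omega,\nu)$ of an uncountable $\nu$ leaves a failure of $\CC(\mu)$ below $\aleph_{\omega_1}$.

Our proof builds on two earlier ideas. From \cite{Hayut} we take the device of choosing counterexamples for all candidate small forcings before deciding which cardinal will become $\aleph_1$. From \cite{GH} and \cite{EH2} we take the plan of using a pigeonhole argument at $\kappa^+$, and then collapsing along a closed set which contains prescribed ladders. In those papers the closed set exists before $\omega_1$ is collapsed. Ours has to be added afterwards. To cope with this we add in advance, by a small forcing, filters which produce master conditions for the collapse along \emph{any} closed set containing a tail of the appropriate ladder.

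We work in ZFC, and $p\leq q$ means that $p$ is stronger. A forcing is $\lambda$-closed if decreasing sequences of length less than $\lambda$ have lower bounds. We do not count $0$ as a limit ordinal. For term forcing and the lifting of embeddings, see \cite{Cummings}. Two classical facts will be used repeatedly.
\begin{itemize}
\item \emph{Easton's lemma.} Let $\lambda>\omega$ be regular, let $\mathbb{A}$ be $\lambda$-c.c.\ and let $\mathbb{B}$ be $\lambda$-closed. Every sequence of ordinals of length less than $\lambda$ in $V^{\mathbb{A}\times\mathbb{B}}$ lies in $V^{\mathbb{A}}$. In particular, ordinals of cofinality at least $\lambda$ retain cofinality at least $\lambda$.
\item \emph{Magidor's lemma} \cite{Magidor}. If $\kappa$ is supercompact, $\alpha>\kappa$ and $x\in V_\alpha$, then for some $\bar\alpha<\kappa$ there is an elementary embedding $V_{\bar\alpha}\to V_\alpha$ which sends its critical point to $\kappa$ and has $x$ in its range.
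\end{itemize}

Section \ref{sec:comb} contains two combinatorial facts which explain the shape of the construction. Theorem \ref{thm:main} is proved in Section \ref{sec:con}.

\section{Combinatorial consequences of Chang's Conjecture}\label{sec:comb}

Call a function $f\colon E^{<\omega}\to\mu$ \emph{bad} if $f[A^{<\omega}]$ is uncountable for every uncountable $A\subseteq E$. The usual argument with Skolem functions gives:

\begin{lemma}[Folklore]\label{lem:bad}
Let $|E|=\mu^+$. Then $\CC(\mu)$ holds iff there is no bad function $f\colon E^{<\omega}\to\mu$.
\end{lemma}

If $a$ is a finite sequence of sets of ordinals, $a\cap\gamma$ denotes the sequence of their intersections with $\gamma$. The first fact is a reflection theorem in the style of Silver \cite{Silver}. Its proof is the model for the proof of Lemma \ref{lem:good-cc}.

\begin{theorem}
Assume GCH. Let $\mu$ be singular of uncountable cofinality $\theta$, and let $\langle\mu_\xi\mid\xi<\theta\rangle$ be an increasing continuous sequence of cardinals with limit $\mu$. If $\CC(\mu)$ holds, then $\CC(\mu_\xi)$ holds for stationarily many $\xi<\theta$ of countable cofinality.
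\end{theorem}
\begin{proof}
Suppose that $C\subseteq\theta$ is a club, and that $f_\xi\colon\power(\mu_\xi)^{<\omega}\to\mu_\xi$ is bad for every $\xi\in C$ of countable cofinality. Let $\chi$ be large and regular. By $\CC(\mu)$ and GCH, there is $X\prec H(\chi)$ containing $C$ and both sequences, such that $X\cap\power(\mu)$ is uncountable and $X\cap H(\mu)$ is countable.

Let $\xi=\sup(X\cap\theta)$. Then $\xi\in C$ and $\cf\xi=\omega$. Distinct members of $X\cap\power(\mu)$ differ below $\mu_\xi$, so $A=\{b\cap\mu_\xi\mid b\in X\cap\power(\mu)\}$ is uncountable. For $a\in X\cap\power(\mu)^{<\omega}$ and $\eta\in X\cap\theta$, the function
\[\xi'\mapsto\min\{f_{\xi'}(a\cap\mu_{\xi'}),\mu_\eta\}\]
belongs to $X\cap H(\mu)$. For large enough $\eta\in X\cap\theta$, its value at $\xi$ is $f_\xi(a\cap\mu_\xi)$. Hence $f_\xi[A^{<\omega}]$ is countable, a contradiction.
\end{proof}

The second fact restricts the cardinals at which Chang's Conjecture can be forced simultaneously.

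\begin{theorem}\label{thm:cof}
Let $V\subseteq W$ be models of ZFC with the same ordinals, where $V$ satisfies GCH. Suppose that every countable set of ordinals in $W$ is contained in a set from $V$ which is countable in $W$. Suppose that, in $W$, $\mu$ is singular of cofinality $\omega$ and $\CC(\mu)$ holds. Then $\omega_1^W=(\nu^+)^V$ for a $V$-cardinal $\nu$ with $\cf^V\nu=\cf^V\mu$.
\end{theorem}
\begin{proof}
By covering, $\tau=\cf^V\mu$ is countable in $W$. Also, $\power(\mu)^V$ contains a cofinal subfamily of $([\mu]^\omega)^W$, so it has size $\mu^+$ in $W$. Fix an increasing cofinal sequence $\langle\mu_i\mid i<\tau\rangle\in V$. Apply $\CC(\mu)$ to the structure on $\power(\mu)^V$ with the functions $b\mapsto b\cap\mu_i$, taking the bounded sets as the predicate. Using covering again, we get $Z\in V$ such that $\nu=|Z|^V$ satisfies $\tau\leq\nu<\omega_1^W$ and
\[A=\{b\in\power(\mu)^V\mid \forall i<\tau\ \ b\cap\mu_i\in Z\}\]
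is uncountable in $W$.

The set $A$ belongs to $V$, and we now compute in $V$. Since $|A|\leq\nu^\tau\leq\nu^+$, we have $|A|=\nu^+=\omega_1^W$. If $\tau<\cf\nu$, then $\nu^\tau=\nu$, which is impossible. If $\tau>\cf\nu$, write $Z$ as a union of $\cf\nu$ sets $Z_k$, each of size less than $\nu$. Every $b\in A$ is the union of a subset of a single $Z_k$. So $|A|\leq\sum_k2^{|Z_k|}\leq\nu$, which is again impossible.
\end{proof}

\begin{corollary}\label{cor:barrier}
Assume GCH, and let $\nu$ be an uncountable cardinal. Then $\Col(\omega,\nu)$ forces that $\CC(\mu)$ fails for some singular $\mu<\aleph_{\omega_1}$.
\end{corollary}
\begin{proof}
In the extension, $(\nu^{+\omega})^V$ and $(\nu^{+\omega_1})^V$ are singular cardinals of cofinality $\omega$ below $\aleph_{\omega_1}$. Their cofinalities in $V$ are different.
\end{proof}

Thus, after choosing $\aleph_1$, we will have to add a long closed set of cardinals whose limit points of countable cofinality all have the same cofinality in the ground model.

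\section{Consistency results}\label{sec:con}

Throughout this section $V$ satisfies GCH, $\kappa$ is supercompact, $\theta=\kappa^+$, and $n\geq1$ is fixed. A forcing is \emph{small} if it belongs to $V_\kappa$, and a \emph{small extension} is a generic extension of $V$ by a small forcing.

Fix an increasing continuous sequence of cardinals $\langle\mu_\xi\mid\xi\leq\theta\rangle$ above $\theta$. For the first assertion of Theorem \ref{thm:main}, take $\mu_0=\theta^{++}$ and $\mu_{\xi+1}=\mu_\xi^{+3}$. For the second, take $\mu_0$ and all $\mu_{\xi+1}$ to be measurable. In both cases these cardinals are regular, and
\begin{equation}\label{eq:arith}
\alpha<\mu_0\implies|\alpha|^\theta<\mu_0,\qquad \alpha<\mu_{\xi+1}\implies|\alpha|^{\mu_\xi^+}<\mu_{\xi+1}.
\end{equation}
Let $\rho_\xi=\mu_\xi^+$ if $\xi$ is a limit ordinal, and $\rho_\xi=\mu_\xi$ otherwise. Let $H=H(\mu_0^+)^V$.

\subsection{The collapse and its terms}

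\begin{definition}
In a small extension, a \emph{skeleton} is a nonempty closed set $c\subseteq\theta$ of size less than $\kappa$, such that every limit ordinal in $c$ is a limit point of $c$. A \emph{step} of $c$ is a pair $(\eta,\eta')$ of consecutive elements of $c$. If $0\in c$, let $\mathbb{C}(c)$ be the full support product of the forcings $\Col(\rho_\eta,{<}\mu_{\eta'})$, over all steps $(\eta,\eta')$ of $c$. Let $\mathbb{L}=\Col(\omega_n,{<}\mu_0)$. Both forcings are computed in the small extension.
\end{definition}

The final model will be obtained by forcing with $\mathbb{L}\times\mathbb{C}(c)$ over a small extension. This forcing is $\omega_n$-closed and weakly homogeneous.

\begin{lemma}\label{lem:cards}
After forcing with $\mathbb{L}\times\mathbb{C}(c)$, the cardinals in the interval $(\aleph_n,\rho_{\max c}]$ are exactly the $\mu_\eta$ and $\rho_\eta$ for $\eta\in c$.
\end{lemma}
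\begin{proof}
All other cardinals in the interval are explicitly collapsed. At each non-limit $\zeta\in c$, the forcing factors into a $\mu_\zeta$-c.c.\ part of size $\mu_\zeta$ and a $\mu_\zeta$-closed part. So $\mu_\zeta$ is preserved. If $\xi$ is a limit point of $c$, then $\mu_\xi$ is a limit of such cardinals, and by Easton's lemma $\rho_\xi$ still has cofinality at least $\mu_\xi$. Since $\mu_\xi$ is singular, $\rho_\xi$ remains regular.
\end{proof}

We now define in $V$ one term forcing which controls all of the forcings $\mathbb{C}(c)$. Let $I$ be the set of triples $(\mathbb{P},\eta,\eta')$ such that $\mathbb{P}$ is a small forcing, $\eta<\eta'<\theta$, and $\eta'$ is a successor ordinal. For $\alpha\leq\beta\leq\theta$, let $I[\alpha,\beta]$ consist of the triples with $\alpha\leq\eta<\eta'\leq\beta$.

A condition in $\mathbb{T}$ is a function $t$ on $I$ such that $t(\mathbb{P},\eta,\eta')$ is a nice $\mathbb{P}$-name for an element of $\Col(\rho_\eta,{<}\mu_{\eta'})$. We write $t'(i)\leq t(i)$ if it is forced that $t'(i)\supseteq t(i)$, and we order $\mathbb{T}$ coordinatewise. We say that $t$ and $t'$ are \emph{compatible at $i$} if it is forced that $t(i)\cup t'(i)$ is a function. For $J\subseteq I$, let $\mathbb{T}\rest J=\{t\rest J\mid t\in\mathbb{T}\}$, with the coordinatewise order. We use this notation also when $J\notin V$; the conditions $t$ are always taken from $V$.

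\begin{lemma}\label{lem:terms}
For $\zeta<\theta$, the forcing $\mathbb{T}\rest I[\zeta,\theta]$ is $\mu_\zeta$-closed. If $\zeta$ is a successor ordinal, then $\mathbb{T}\rest I[0,\zeta]$ has size $\mu_\zeta$ and is $\mu_\zeta$-Knaster.
\end{lemma}
\begin{proof}
For the closure, take names for unions. Let $\zeta=\xi+1$. A condition in $\mathbb{T}\rest I[0,\zeta]$ is coded by a subset of $\mu_\zeta$ of size at most $\mu_\xi^+$, which gives the size. Moreover, at most $\mu_\xi^+$ columns of the Levy collapses can occur in the possible values of its coordinates. Given $\mu_\zeta$ conditions, (\ref{eq:arith}) lets us pass to $\mu_\zeta$ of them whose sets of columns form a $\Delta$-system, and whose restrictions to the root are the same. These are pairwise compatible.
\end{proof}

A \emph{parameter} is a triple $e=(\mathbb{P},\dot c,\xi)$, where $\mathbb{P}$ is a small forcing, $\dot c$ is a nice name which is forced to be a skeleton containing $0$, and $\xi<\theta$ is a limit ordinal. There are $\theta$ many parameters. For each of them, fix a $\mathbb{P}*(\dot{\mathbb{L}}\times\dot{\mathbb{C}}(\dot c))$-name
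\[\dot f_e\colon(\power(\mu_\xi)^V)^{<\omega}\to\mu_\xi\]
such that it is forced that, if there is a bad function between these sets, then $\dot f_e$ is bad.

For $t\in\mathbb{T}$, let $t^e$ be the $\mathbb{P}$-name for the condition in $\mathbb{C}(\dot c)$ whose value at each step $(\eta,\eta')$ of $\dot c$ is $t(\mathbb{P},\eta,\eta')$. Using nice names, we regard $\mathbb{P}*\dot{\mathbb{L}}$ as a subset of $H(\mu_0)$. It is $\mu_0$-c.c. For $t\in\mathbb{T}$, $a\in\power(\mu_\theta)^{<\omega}$ and $\eta<\theta$, define
\begin{align*}
z(t,a)&=\{(e,r,\gamma)\mid (r,t^e)\Vdash\dot f_e(a\cap\mu_\xi)=\gamma\},\\
z_\eta(t,a)&=\{(e,r,\gamma)\in z(t,a)\mid\gamma<\mu_\eta\},\\
\ell(t,a)&=\{(e,r,\beta)\mid\beta<\theta\text{ and }\exists\gamma<\mu_\beta\ (e,r,\gamma)\in z(t,a)\}.
\end{align*}
Here $e=(\mathbb{P},\dot c,\xi)$ ranges over all parameters and $r$ ranges over $\mathbb{P}*\dot{\mathbb{L}}$. The point of these definitions is that
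\[z_\eta(t,a)\in H(\mu_\theta)\quad\text{and}\quad\ell(t,a)\in H.\]

Let $D_a$ be the set of $t\in\mathbb{T}$ such that, for every parameter $e$, the condition $(r,t^e)$ decides $\dot f_e(a\cap\mu_\xi)$ for a dense set of $r\in\mathbb{P}*\dot{\mathbb{L}}$.

\begin{lemma}\label{lem:dense}
$D_a$ is dense in $\mathbb{T}$.
\end{lemma}
\begin{proof}
The requirement for each $e$ is open, $\mathbb{T}$ is $\mu_0$-closed, and $\theta<\mu_0$. So it is enough to treat one parameter $e=(\mathbb{P},\dot c,\xi)$.

Below a given $t_0$ we build a decreasing sequence of conditions $t_i$, and pairwise incompatible $r_i\in\mathbb{P}*\dot{\mathbb{L}}$. At limit stages take lower bounds. Suppose that some $r$ is incompatible with all $r_j$, $j<i$. Choose $(r_i,\dot q)\leq(r,t_i^e)$ which decides $\dot f_e(a\cap\mu_\xi)$. Here $\dot q$ is a $\mathbb{P}$-name, and we may assume that $\Vdash_{\mathbb{P}}\dot q\leq t_i^e$. Let $t_{i+1}(\mathbb{P},\eta,\eta')$ be a name for the value of $\dot q$ at $(\eta,\eta')$ if this pair is a step of $\dot c$, and for $t_i(\mathbb{P},\eta,\eta')$ if it is not. Leave the other coordinates unchanged. Then $t_{i+1}\leq t_i$, and $(r_i,t_{i+1}^e)$ decides the value.

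By the chain condition, the $r_i$ form a maximal antichain at some stage $i^*<\mu_0$. The condition $t_{i^*}$ is as required.
\end{proof}

\subsection{Choosing \texorpdfstring{$\aleph_1$}{aleph1}}

Let $\chi=\mu_\theta^{+5}$, and let $d=(\kappa,\langle\mu_\xi\mid\xi\leq\theta\rangle,\mathbb{T},z)$. The objects $I$, $H$, $D_a$, $z_\eta$ and $\ell$ are definable from $d$ in $H(\chi)$. A \emph{reflection} is an elementary embedding $\pi\colon H(\bar\chi)\to H(\chi)$ in $V$, with $\bar\chi<\kappa$, which sends its critical point to $\kappa$ and has $d$ in its range. Its \emph{type} is the pair $(\bar\chi,\pi^{-1}(d))\in V_\kappa$. Let $\xi_\pi=\sup(\theta\cap\ran\pi)$.

\begin{lemma}\label{lem:Pi}
There is a set $\Pi\in V$ of reflections, all of the same type, with the following property. For every small extension $W$ and every $x\in H(\chi)^W$, there are $\pi\in\Pi$ and $Y\prec H(\chi)^W$ in $W$ such that:
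\begin{enumerate}
\item $x\in Y$, $\ran\pi\subseteq Y$, and $Y\cap\theta\subseteq\xi_\pi$;
\item every $F\colon\theta\to\theta$ in $Y$ is pointwise bounded by a function $\theta\to\theta$ in $\ran\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a reflection $\pi$, let
\[Y_\pi=\{f(\alpha)\mid f\in\ran\pi,\ \dom f=\kappa,\ \alpha<\kappa\}.\]
Then $Y_\pi\prec H(\chi)$ and $V_\kappa\cup\ran\pi\subseteq Y_\pi$. We claim that for some type, the sets $Y_\pi$ with $\pi$ of that type cover $H(\chi)$. If not, choose an uncovered element for each type, and list these elements by a function $f$ with domain $\kappa$. By Magidor's lemma, $f$ is in the range of some reflection $\pi$. Then $Y_\pi$ contains the element chosen for the type of $\pi$, a contradiction.

Let $\Pi$ consist of the reflections of such a type. Given $W=V[G]$ and $x$, choose $\pi\in\Pi$ such that $Y_\pi$ contains a name for $x$, and let $Y=Y_\pi[G]$. Then $Y\prec H(\chi)^W$.

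Suppose that $F=f(\alpha)^G$ is a function from $\theta$ to $\theta$, where $f\in\ran\pi$. Let $F^*(\gamma)$ be the supremum of all $\beta<\theta$ such that, for some $\alpha'<\kappa$, some condition in some small forcing forces $f(\alpha')$ to be a function with value $\beta$ at $\gamma$. There are at most $\kappa$ such $\beta$, so $F^*(\gamma)<\theta$. Also $F^*\in\ran\pi$ and $F\leq F^*$. This proves (2). Applying (2) to constant functions gives $Y\cap\theta\subseteq\xi_\pi$.
\end{proof}

Fix $\Pi$. A bar will denote the common preimage of an object under the members of $\Pi$, as in $\bar\theta$, $\bar I$, $\bar{\mathbb{T}}$ and $\bar D_a$. Let $\langle\nu_\eta\mid\eta\leq\bar\theta\rangle$ be the preimage of $\langle\mu_\xi\mid\xi\leq\theta\rangle$, and let $\nu=\nu_{\bar\theta}$. The domain of a reflection is the true $H(\bar\chi)$. Hence $\nu$ is a singular cardinal, and Lemmas \ref{lem:terms} and \ref{lem:dense} hold in $V$ for the barred objects.

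We define a small extension $W_0$ in three stages.

First, let $g$ be $\Col(\omega,\bar\theta^+)$-generic. In $V[g]$, only countably many functions $\bar\theta\to\bar\theta$ belong to $V$. So we can choose a sequence $0=\eta_0<\eta_1<\cdots$, cofinal in $\bar\theta$ and consisting of non-limit ordinals, such that
\begin{equation}\label{eq:fast}
\text{for every $F\colon\bar\theta\to\bar\theta$ in $V$, $F(\eta_j)<\eta_{j+1}$ for all large $j$.}
\end{equation}
Let $J_m=\bigcup_{j\geq m}\bar I[\eta_j,\eta_{j+1}]$. Second, let $K$ be $\bar{\mathbb{T}}\rest J_0$-generic over $V[g]$. Third, let $h$ be $\Col(\omega,\nu)$-generic over $V[g][K]$. Put $W_0=V[g][K][h]$.

\begin{lemma}\label{lem:W0}
The following hold in $W_0$.
\begin{enumerate}
\item $\omega_1=(\nu^+)^V$.
\item For every $m\geq1$ there is $\mathcal{G}_m\subseteq\bar{\mathbb{T}}$ which meets every dense subset of $\bar{\mathbb{T}}$ from $V$, and has this property: for all $t,t'\in\mathcal{G}_m$ there is $\beta<\bar\theta$ such that $t$ and $t'$ are compatible at every coordinate in
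\[\bar I[0,\eta_m]\cup J_m\cup\bar I[\beta,\bar\theta].\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $m\geq1$, the forcing $\bar{\mathbb{T}}\rest J_0$ is the product of $\bar{\mathbb{T}}\rest(J_0\setminus J_m)$ and $\bar{\mathbb{T}}\rest J_m$. Write $K=K_{<m}\times K_{\geq m}$ accordingly. The first factor belongs to $V$ and is $\nu_{\eta_m}$-Knaster there.

Restriction is a projection from $\bar{\mathbb{T}}\rest\bar I[\eta_m,\bar\theta]$ onto the second factor. Indeed, suppose that $t'\rest J_m\leq t\rest J_m$. Let $t''(i)=t'(i)$ where $t'(i)\leq t(i)$, and $t''(i)=t(i)$ elsewhere. Then $t''\in V$, $t''\leq t$ and $t''\rest J_m=t'\rest J_m$.

Thus $V[g][K]$ is contained in a generic extension of $V$ by
\[\bigl(\Col(\omega,\bar\theta^+)\times\bar{\mathbb{T}}\rest(J_0\setminus J_m)\bigr)\times\bar{\mathbb{T}}\rest\bar I[\eta_m,\bar\theta],\]
which is the product of a $\nu_{\eta_m}$-c.c.\ forcing and a $\nu_{\eta_m}$-closed forcing. By Easton's lemma, the cofinality of $(\nu^+)^V$ in $V[g][K]$ is at least $\nu_{\eta_m}$. This holds for all $m$ and $\nu$ is singular, so $(\nu^+)^V$ is regular in $V[g][K]$. Clause (1) follows.

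For (2), let $\mathbb{A}=\bar{\mathbb{T}}\rest\bar I[0,\eta_m]$, which has size $\nu_{\eta_m}$. By Easton's lemma at $m+1$, every subset of $\mathbb{A}$ in $V[g][K]$ belongs to $V[g][K_{<m+1}]$. Fewer than $\nu$ nice names suffice for these subsets. Hence $W_0$ contains a filter $K'\subseteq\mathbb{A}$ which is generic over $V[g][K]$. Then $K'\times K_{\geq m}$ is generic over $V[g]$ for $\bar{\mathbb{T}}\rest J$, where $J=\bar I[0,\eta_m]\cup J_m$. Let
\[\mathcal{G}_m=\{t\in\bar{\mathbb{T}}\mid t\rest J\in K'\times K_{\geq m}\}.\]
The restrictions to $J$ of the members of a dense set form a dense set, so $\mathcal{G}_m$ meets all dense sets from $V$.

Any $t,t'\in\mathcal{G}_m$ are compatible at all coordinates in $J$. Suppose that no $\beta$ is as required. In $V$, choose for each $\beta<\bar\theta$ some $F(\beta)<\bar\theta$ such that $t$ and $t'$ are incompatible at a coordinate in $\bar I[\beta,F(\beta)]$. By (\ref{eq:fast}), $\bar I[\eta_j,F(\eta_j)]\subseteq J_m$ for large $j$, a contradiction.
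\end{proof}

For $\pi\in\Pi$, we call $\langle\pi(\eta_j)\mid j<\omega\rangle$ the \emph{ladder} of $\pi$. It is cofinal in $\xi_\pi$.

\begin{lemma}\label{lem:master}
Let $e=(\mathbb{P},\dot c,\xi)$ be a parameter, let $G$ be $\mathbb{P}$-generic with $W_0\subseteq V[G]$, and let $c=\dot c^G$. Suppose that $\pi\in\Pi$, $m\geq 1$, and $\pi(\eta_j)\in c$ for all $j\geq m$. Then $\{(\pi(t)^e)^G\mid t\in\mathcal{G}_m\}$ has a lower bound in $\mathbb{C}(c)$.
\end{lemma}
\begin{proof}
Let $(\eta,\eta')$ be a step of $c$. No point of $c$ lies strictly between $\eta$ and $\eta'$. So the coordinate $i=(\mathbb{P},\eta,\eta')$ belongs to $I[0,\pi(\eta_m)]$, or to $I[\pi(\eta_j),\pi(\eta_{j+1})]$ for some $j\geq m$, or to $I[\xi_\pi,\theta]$.

Let $t,t'\in\mathcal{G}_m$, and let $\beta$ be as in Lemma \ref{lem:W0}. By elementarity, $\pi(t)$ and $\pi(t')$ are compatible on each set of the first two kinds, and on $I[\pi(\beta),\theta]\supseteq I[\xi_\pi,\theta]$. So the conditions $\pi(t)(i)^G$, for $t\in\mathcal{G}_m$, are pairwise compatible. There are fewer than $\kappa$ of them, so their union is a condition in $\Col(\rho_\eta,{<}\mu_{\eta'})^{V[G]}$. These unions, over all steps, form the lower bound.
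\end{proof}

\subsection{Good skeletons}

The next definition is made in an arbitrary generic extension of $W_0$. Note that $\ran\pi\cap H(\mu_\theta)^V=\pi[H(\nu)^V]$ is countable in $W_0$, and so is its subset $\ran\pi\cap H$.

\begin{definition}
For $c\subseteq\theta$, let $\mathcal{S}(c)$ be the set of countable $N\subseteq H$ for which there is $\pi\in\Pi$ such that
\[\ran\pi\cap H\subseteq N,\qquad N\cap\theta\subseteq\xi_\pi,\qquad\pi(\eta_j)\in c\text{ for all large }j.\]
We say that $c$ is \emph{good at} a limit ordinal $\xi$ if there is $y\subseteq H$ such that $|y|=\cf\xi$, the set $y\cap\theta$ is a cofinal subset of $\xi$, and $\mathcal{S}(c)\cap[y]^\omega$ is stationary in $[y]^\omega$. For countable $y$, the last requirement means that $y\in\mathcal{S}(c)$. A skeleton is \emph{good} if it is good at each of its limit points.
\end{definition}

If $c$ is good at $\xi$, then so is every set which contains $c\cap(\beta,\xi)$ for some $\beta<\xi$. The same $y$ is a witness, since club many $N\in[y]^\omega$ satisfy $\sup(N\cap\theta)>\beta$. Goodness at $\xi$ is also preserved by any forcing which adds no sequences of length $\cf\xi$.

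\begin{lemma}\label{lem:good-cc}
Let $V[G]\supseteq W_0$ be a small extension with the same $\omega_1$ as $W_0$. In $V[G]$, let $c$ be a skeleton which contains $0$ and is good at its limit point $\xi$. Then $\mathbb{L}\times\mathbb{C}(c)$ forces $\CC(\mu_\xi)$.
\end{lemma}
\begin{proof}
Let $e=(\mathbb{P},\dot c,\xi)$ be a parameter such that $G$ is $\mathbb{P}$-generic and $\dot c^G=c$. By Lemma \ref{lem:cards}, $\power(\mu_\xi)^V$ has size $\mu_\xi^+$ after forcing with $\mathbb{L}\times\mathbb{C}(c)$. Suppose that the conclusion fails. By Lemma \ref{lem:bad} and weak homogeneity, $\dot f_e$ is then bad in every generic extension of $V[G]$ by this forcing. We will find an extension in which it is not.

Let $y$ witness that $c$ is good at $\xi$. Let $G_{\mathbb{L}}$ be $\mathbb{L}$-generic over $V[G]$, and put $G'=G*G_{\mathbb{L}}$. In $V[G']$, define $L\colon y\to y$ as follows. Let $L(x)$ be the least $\beta\in y\cap\theta$ such that $(e,r,\beta)\in x$ for some $r\in G'$. If there is no such $\beta$, let $L(x)=x$.

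Since $\mathbb{L}$ is $\omega_1$-closed, $\mathcal{S}(c)\cap[y]^\omega$ is still stationary. Choose $N$ in this set which is closed under $L$. Let $\pi$ witness that $N\in\mathcal{S}(c)$, and choose $m\geq1$ such that $\pi(\eta_j)\in c$ for all $j\geq m$. Force with $\mathbb{C}(c)$ over $V[G']$, below the condition given by Lemma \ref{lem:master}. Let $f$ be the resulting interpretation of $\dot f_e$, and let
\[A=\{\pi(b)\cap\mu_\xi\mid b\in\power(\nu)^V\}.\]
Since $\xi_\pi\leq\xi$, we have $\pi[\nu]\subseteq\mu_\xi$. So distinct sets $b$ give distinct members of $A$, and $A$ is uncountable by Lemma \ref{lem:W0}(1).

Consider a value $\gamma=f(\pi(a)\cap\mu_\xi)$, where $a\in(\power(\nu)^V)^{<\omega}$. Choose $t\in\mathcal{G}_m\cap\bar D_a$. Then $\pi(t)\in D_{\pi(a)}$, and $(\pi(t)^e)^G$ is in the generic filter. Therefore $\gamma$ is the unique ordinal such that
\[(e,r,\gamma)\in z(\pi(t),\pi(a))\text{ for some }r\in G'.\]
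The set $x=\ell(\pi(t),\pi(a))$ belongs to $\ran\pi\cap H\subseteq N$. Since $y\cap\theta$ is cofinal in $\xi$, $L(x)$ is the least $\beta\in y\cap\theta$ with $\gamma<\mu_\beta$. As $N$ is closed under $L$, this $\beta$ is below $\xi_\pi$. Hence $\gamma<\mu_{\pi(\eta_j)}$ for some $j$.

It follows that $\gamma$ is determined by $e$, $G'$ and the set $z_{\pi(\eta_j)}(\pi(t),\pi(a))$. This last set is a member of the countable set $\ran\pi\cap H(\mu_\theta)^V$. Thus $f[A^{<\omega}]$ is countable, and $f$ is not bad.
\end{proof}

\subsection{Long good skeletons}\label{subsec:long}

For $F\colon\theta\to\theta$, call a step $(\eta,\eta')$ \emph{$F$-wide} if $F(\eta)<\eta'$. Consider the following statement:
\begin{itemize}
\item[$(*_k)$] For every $F\colon\theta\to\theta$ there is a good skeleton of order type $\omega_k+1$ with cofinally many $F$-wide steps.
\end{itemize}
It plays the role that fatness plays in the club shooting of Abraham and Shelah \cite{AS}.

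\begin{lemma}\label{lem:star0}
$W_0$ satisfies $(*_0)$.
\end{lemma}
\begin{proof}
Given $F$, Lemma \ref{lem:Pi} provides $\pi\in\Pi$ and $\bar F\in V$ with $F\leq\pi(\bar F)$. Let $c$ consist of $\xi_\pi$ and the ladder of $\pi$. By (\ref{eq:fast}), all but finitely many steps of $c$ are $F$-wide. The set $y=\ran\pi\cap H$ witnesses that $c$ is good at $\xi_\pi$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $W\supseteq W_0$ be a small extension which satisfies $(*_k)$. In $W$ there is a forcing of size less than $\kappa$ which adds no $\omega_k$-sequences, and forces $(*_{k+1})$ and $2^{\aleph_k}=\aleph_{k+1}$.
\end{lemma}
\begin{proof}
Work in $W$. We first study a large forcing, and then reflect it below $\kappa$.

Let $\mathbb{Q}$ be the set of good skeletons of size at most $\aleph_k$, ordered by end extension. A condition can be extended by any successor ordinal above its maximum. For each $\gamma<\theta$, at most $\kappa$ conditions have maximum at most $\gamma$. So for every dense $D\subseteq\mathbb{Q}$ there is a least ordinal $F_D(\gamma)<\theta$ such that each of these conditions has an extension in $D$ with maximum below $F_D(\gamma)$.

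\smallskip
\emph{Claim 1. $\mathbb{Q}$ adds no $\omega_k$-sequences.}

Let $p\in\mathbb{Q}$, and let $D_i$, $i<\omega_k$, be dense open sets. Choose $F$ which bounds all $F_{D_i}$ and is everywhere above $\max p$. Let $c$ be given by $(*_k)$ for $F$. Deleting an initial segment, we may assume that $\min c$ is a successor ordinal above $\max p$. The $F$-wide steps of $c$ have order type $\omega_k$.

We define a decreasing sequence of conditions $p_\gamma$, for $\gamma\in c$, with $\max p_\gamma=\gamma$ and $c\cap\gamma\subseteq p_\gamma$. Begin with $p\cup\{\min c\}$. If $(\gamma,\gamma')$ is the $i$-th $F$-wide step, extend $p_\gamma$ to a member of $D_i$ with maximum below $\gamma'$, and then add $\gamma'$. At any other step, just add $\gamma'$. If $\gamma$ is a limit point of $c$, let
\[p_\gamma=\{\gamma\}\cup\bigcup_{\delta\in c\cap\gamma}p_\delta.\]
This set has size at most $\aleph_k$, and it is good at $\gamma$ because it contains $c\cap\gamma$. So it is a condition. Finally, $p_{\max c}$ extends $p$ and belongs to every $D_i$. This proves the claim.

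\smallskip
Let $C$ be the union of a generic filter for $\mathbb{Q}$. It is a club in $\theta$, and its proper initial segments have size at most $\aleph_k$. By Claim 1, its order type is $\omega_{k+1}$. By density, it has cofinally many $F$-wide steps for every $F\in W$.

\smallskip
\emph{Claim 2. $\mathcal{S}(C)$ is stationary in $[H]^\omega$.}

Let $p\in\mathbb{Q}$, and let $\dot u$ be a nice name for a function $H^{<\omega}\to H$. Apply Lemma \ref{lem:Pi} to $(\mathbb{Q},p,\dot u)$, obtaining $\pi$ and $Y$. Choose a countable $M\prec Y$ which contains $\theta$, $H$, $\mathbb{Q}$, $p$, $\dot u$ and all members of $\ran\pi\cap H$. Let $N=M\cap H$, and let $D_i$, $i<\omega$, list the dense open subsets of $\mathbb{Q}$ which belong to $M$.

Each $F_{D_i}$ belongs to $M$, so it is bounded by a function in $\ran\pi$. By (\ref{eq:fast}), all but finitely many steps of the ladder of $\pi$ are $F_{D_i}$-wide. Also, $\max p<\xi_\pi$, and every point of the ladder is in $M$. We can therefore repeat the construction of Claim 1 along a tail of the ladder. We choose each of the $\omega$ many conditions in $M$, and we meet $D_i$ at a sufficiently late step. Let $q$ be the union of these conditions together with $\xi_\pi$.

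Then $N\in\mathcal{S}(q)$, so $N$ witnesses that $q$ is good at $\xi_\pi$. Thus $q$ is a condition below $p$, and it forces $N\in\mathcal{S}(C)$. Each value of $\dot u$ on $N^{<\omega}$ is decided by an initial segment of $q$ which lies in $M$. So $q$ also forces that $N$ is closed under $\dot u$. This proves the claim.

\smallskip
Let $\mathbb{R}=\mathbb{Q}*\dot{\Col}(\omega_{k+1},H)$. This forcing adds no $\omega_k$-sequences, and it forces $|H|=2^{\aleph_k}=\aleph_{k+1}$. Its second factor is $\omega_1$-closed, so $\mathcal{S}(C)$ remains stationary.

The definition of $\mathcal{S}(c)$ uses only $\theta$, $H$ and the set
\[\mathcal{E}=\{(\ran\pi\cap H,\langle\pi(\eta_j)\mid j<\omega\rangle)\mid\pi\in\Pi\},\]
whose members are pairs of countable sets. The cardinal $\kappa$ is still supercompact in $W$. Fix a large limit ordinal $\alpha$. By Magidor's lemma, for each $F\colon\theta\to\theta$ there is an elementary $\sigma\colon V_{\alpha'}^W\to V_\alpha^W$, with $\alpha'<\kappa$, which sends its critical point to $\kappa$ and has $F$ and $(\theta,H,\mathcal{E},\mathbb{Q},\mathbb{R})$ in its range.

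There are only $\kappa$ possible preimages of this tuple, and any $\kappa$ functions $\theta\to\theta$ have a common pointwise bound. So a single preimage $(\theta',H',\mathcal{E}',\mathbb{Q}',\mathbb{R}')$ occurs for a pointwise cofinal family of functions $F$. We show that $\mathbb{R}'$ is the required forcing.

By elementarity, $\mathbb{R}'$ has the properties which we proved for $\mathbb{R}$, with the primed objects in place of the original ones. It remains to verify $(*_{k+1})$ in an extension by $\mathbb{R}'$. Let $C'\subseteq\theta'$ be the generic club. Any $F\colon\theta\to\theta$ in the extension is bounded by a function from $W$, and hence by $\sigma(F')$ for some $\sigma$ with the chosen preimage and some $F'\in W$. Let
\[\xi=\sup\sigma[\theta'],\qquad c=\sigma[C']\cup\{\xi\}.\]

The critical point of $\sigma$ is inaccessible in $W$, so $\sigma(x)=\sigma[x]$ whenever $|x|\leq\aleph_k$. For every $p$ in the generic filter for $\mathbb{Q}'$, the initial segment $\sigma[p]$ of $c$ is therefore a member of $\mathbb{Q}$. Since no $\omega_k$-sequences were added, $c$ is a skeleton which is good at all its limit points below $\xi$. It has order type $\omega_{k+1}+1$, and the images of the $F'$-wide steps of $C'$ are $F$-wide steps of $c$.

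Finally, let $y=\sigma[H']$. Then $|y|=\aleph_{k+1}=\cf\xi$, and $y\cap\theta=\sigma[\theta']$ is cofinal in $\xi$. Let $\mathcal{S}'(C')$ be defined from the primed objects. It is stationary in $[H']^\omega$. If a pair $w\in\mathcal{E}'$ witnesses that $N\in\mathcal{S}'(C')$, then $\sigma(w)\in\mathcal{E}$ witnesses that $\sigma[N]\in\mathcal{S}(c)$. So $\mathcal{S}(c)\cap[y]^\omega$ is stationary, and $c$ is good at $\xi$.
\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $W_0$, which satisfies $(*_0)$ by Lemma \ref{lem:star0}, and apply Lemma \ref{lem:step} $n$ times. We obtain a small extension $W_n$, with the same $\omega_1$ as $W_0$, which contains a good skeleton $c$ of order type $\omega_n+1$. We may assume that $0\in c$. Force over $W_n$ with $\mathbb{L}\times\mathbb{C}(c)$.

\smallskip
\emph{Singular cardinals.} By Lemma \ref{lem:cards}, $\mu_{\max c}$ becomes $\aleph_{\omega_n}$. The singular cardinals up to it are exactly the $\mu_\xi$ such that $\xi$ is a limit point of $c$. By Lemma \ref{lem:good-cc}, $\CC(\mu_\xi)$ holds for all of them.

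\smallskip
\emph{GCH.} For $k<n$, Lemma \ref{lem:step} gives $2^{\aleph_k}=\aleph_{k+1}$, and the later forcings add no $\omega_k$-sequences. Let $\rho$ be regular with $\aleph_n\leq\rho<\aleph_{\omega_n}$. Then $\rho^+=\mu_\zeta$ for a non-limit $\zeta\in c$. All subsets of $\rho$ are added by a $\mu_\zeta$-c.c.\ forcing of size $\mu_\zeta$, so $2^\rho=\rho^+$. Each singular $\mu\leq\aleph_{\omega_n}$ is therefore a strong limit. All $\omega_n$-sequences of ordinals lie in the extension by $\mathbb{L}$, so $2^\mu=\mu^{\aleph_n}=\mu^+$. Above $\aleph_{\omega_n}$, GCH is preserved because the forcing has size $\mu_{\max c}^+$.

\smallskip
\emph{Regular cardinals.} Suppose that the $\mu_\zeta$, for non-limit $\zeta$, were chosen measurable. Let $\rho$ be regular with $\aleph_n\leq\rho<\aleph_{\omega_n}$, and let $\lambda=\rho^+=\mu_\zeta$. In $W_n$, $\lambda$ is measurable, and the forcing factors as
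\[\mathbb{A}\times\Col(\rho,{<}\lambda)\times\mathbb{B},\]
where $\mathbb{A}$ is $\omega_1$-closed of size less than $\lambda$, and $\mathbb{B}$ is $\lambda$-closed. It is shown in \cite[Section 2]{EH1} that if a $\lambda$-c.c.\ forcing forces $(\lambda,\rho)\chang(\aleph_1,\aleph_0)$, then so does its product with any $\lambda$-closed forcing. So it suffices to prove $\CC(\rho)$ in the extension $W'$ by the first two factors. This is a well-known argument (compare \cite{GJM}), which we recall.

Let $j$ be the ultrapower embedding of $W_n$ by a normal measure on $\lambda$. It lifts to $W'$ after forcing with $\mathbb{D}=\Col(\rho,[\lambda,j(\lambda)))^{W_n}$, which is $\omega_1$-closed in $W'$. In $W'$, let $\chi^*$ be large and regular. Let $X\prec H(\chi^*)$ be countable, and suppose that it contains $\rho$, $\mathbb{D}$ and the relation ``$q\Vdash j(u)(\lambda)=\gamma$'', for $q\in\mathbb{D}$, $u\colon\lambda\to\rho$ and $\gamma<\rho$.

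Choose a decreasing $\omega$-sequence of members of $\mathbb{D}\cap X$ which decides $j(u)(\lambda)$ for every $u\colon\lambda\to\rho$ in $X$. The decided values $\gamma_u$ belong to $X$. A lower bound of the sequence forces $\lambda\in j(B)$, where
\[B=\{\beta<\lambda\mid u(\beta)=\gamma_u\text{ for all such }u\}.\]
Hence $B$ is unbounded in $\lambda$. For $\beta\in B\setminus X$, the set $\{u(\beta)\mid u\in X,\ \dom u=\lambda\}$ is a countable elementary submodel of $H(\chi^*)$. It includes $X\cup\{\beta\}$ and has the same intersection with $\rho$ as $X$.

Repeating this $\omega_1$ times, we get an elementary submodel whose intersection with $\lambda$ is uncountable and whose intersection with $\rho$ is countable. Any given function $\lambda^{<\omega}\to\rho$ can be put into the first model, so no such function is bad.
\end{proof}

The proof uses the finiteness of $n$ in one place. All the forcings of Subsection \ref{subsec:long} must be small, so that they can be included in the parameter $e$. For a skeleton of length $\aleph_\omega$, we would have to use forcings of this kind cofinally below the first singular cardinal. They are not closed, and Lemma \ref{lem:W0} does not apply to them. The next case of the question of Eskew and Hayut is therefore the following.

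\begin{question}
Is it consistent that $\CC(\mu)$ holds for every singular $\mu<\aleph_{\aleph_\omega}$?
\end{question}

\begin{question}
For $n\geq2$, can $\CC(\aleph_1),\dots,\CC(\aleph_{n-1})$ be added to the conclusion of Theorem \ref{thm:main}?
\end{question}

\end{document}
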